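\documentclass[a4paper,11pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\Lk}{\mathsf{Lk}}
\newcommand{\supp}{\mathsf{Supp}}
\newcommand{\neck}{\mathsf{N}}
\newcommand{\RC}{\mathsf{RC}}
\newcommand{\sgs}{\sigma}
\newcommand{\cgs}{\tilde{\sigma}}
\newcommand{\len}[1]{\|#1\|}

\begin{document}

\title{A short proof of the conjugacy growth formula\\ for graph products}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In this paper we give a short proof of the recursive formula of Ciobanu, Hermiller and Mercier for the conjugacy growth series of a graph product, and of their theorem that graph products preserve equality of the standard and conjugacy growth rates. The only result on graph products that we assume is the normal form theorem. In particular, no conjugacy criterion is used, for either graph products or amalgamated products.
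\end{abstract}

\section{Introduction}\label{sec:intro}

In this paper we reprove, in full generality, the two main theorems of Ciobanu, Hermiller and Mercier~\cite{CHM1} on the conjugacy growth of graph products. Both are deduced from a single way of cutting a reduced word into pieces.

Let $\Gamma$ be a finite simple graph with vertex set $V$, and for each $w\in V$ let $G_w$ be a group with a finite inverse-closed generating set $X_w$. The \emph{graph product} $G_V$ is obtained from the free product of the $G_w$ by making the groups at adjacent vertices commute. Each $S\subseteq V$ induces a subgraph, and hence a graph product $G_S$ generated by $X_S=\bigcup_{w\in S}X_w$. We write $\sgs_S$ and $\cgs_S$ for the series that count, by length over $X_S$, the elements and the conjugacy classes of $G_S$. The \emph{link} $\Lk(S)$ consists of the vertices adjacent to every vertex of $S$; thus $\Lk(\emptyset)=V$.

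The normal form theorem for graph products is due to Green~\cite{G90}, and $\sgs_V$ was determined by Chiswell~\cite{C94}. Conjugacy growth series go back to Rivin's work on free groups~\cite{R10}. For graph products they are given by the following recursion.

\begin{thmx}[\cite{CHM1}]\label{thm:A}
For every graph product $G_V$ and every $v\in V$,
\[
\cgs_V=\cgs_{V\setminus\{v\}}+\cgs_{\Lk(v)}(\cgs_{\{v\}}-1)+
\sum_{S\subseteq\Lk(v)}\cgs^{\mathcal M}_S\,
\neck\left(\left(\frac{\sgs_{\Lk(S)\setminus\{v\}}}{\sgs_{\Lk(v)\cap\Lk(S)}}-1\right)(\sgs_{\{v\}}-1)\right),
\]
where, with $\phi$ denoting Euler's totient function,
\[
\cgs^{\mathcal M}_S=\sum_{S'\subseteq S}(-1)^{|S|-|S'|}\cgs_{S'}
\qquad\text{and}\qquad
\neck(f)(z)=\sum_{k,l\ge1}\frac{\phi(k)}{kl}f(z^k)^l .
\]
If $V=\{v\}\cup\Lk(v)$, this reduces to $\cgs_V=\cgs_{\Lk(v)}\cgs_{\{v\}}$.
\end{thmx}

The second theorem compares the exponential growth rates of the two series.

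\begin{thmx}[\cite{CHM1}]\label{thm:B}
If the spherical and spherical conjugacy growth rates of $(G_w,X_w)$ agree for every $w\in V$, then so do those of $(G_V,X_V)$; that is, $\sgs_V$ and $\cgs_V$ have the same radius of convergence.
\end{thmx}

The proofs in~\cite{CHM1} split $G_V$ as an amalgamated product and follow shortlex transversals through that splitting. They draw on the description of geodesics and conjugacy geodesics in~\cite{CH14}, on Ferov's conjugacy criterion~\cite{F16}, and on the normal form and conjugacy theorems for amalgams. The sequel~\cite{CHM2} builds on~\cite{CHM1} to give other conjugacy representatives, and another formula for right-angled Artin groups.

None of these tools is needed here. We cut a reduced word into \emph{blocks}, one for each syllable from $G_v$, and observe that multiplying by a syllable on either side inserts, deletes or changes at most one block. So if $g$ and $g'$ are conjugate, the block sequences of $g^k$ and $g'^k$ differ by a number of edits that is bounded independently of $k$. For suitable representatives these sequences are periodic, and then the periods must agree up to rotation. This observation replaces the conjugacy criteria. The representatives are found by one minimal choice, which also makes them shortest in their classes, so that no separate study of conjugacy geodesics is required.

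Several ingredients come from earlier work. Our representatives are, up to a cyclic shift, essentially those of~\cite[Proposition~4.3]{CHM1}, and the use of necklaces in both theorems and of M\"obius inversion in Theorem~\ref{thm:A} also follows that paper. The partial order on syllables is Viennot's heap~\cite{V86}, used for graph products in~\cite{DK13}, and cutting a heap at the occurrences of one letter is a known technique for trace monoids (see for example~\cite{AJ17}). Moving the bottom of a heap to the top until a pyramid remains is the method of Crisp, Godelle and Wiest~\cite{CGW09} for right-angled Artin groups, following Lalonde~\cite{L95}; their cyclic normal forms were extended to graph products in~\cite{LSW22}. In~\cite{CGW09} and~\cite{LSW22}, uniqueness of these forms is derived from a conjugacy criterion. Passing to high powers to make a conjugator negligible is familiar from translation lengths; our contribution is to apply it to block sequences.

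Section~\ref{sec:prelim} fixes notation and recalls how necklaces are counted. Blocks are introduced in Section~\ref{sec:blocks}. In Section~\ref{sec:conj} we classify the conjugacy classes, prove the two theorems, and work out an example.

\section{Preliminaries and necklaces}\label{sec:prelim}

\subsection{Notation and terminology}

The \emph{growth series} of a set $P$ with a length function $|\cdot|$ is $\sum_{p\in P}z^{|p|}$; our sets always have finitely many elements of each length. We write $\len{g}$ for the word length of a group element, and define the length of a conjugacy class to be the least length of its elements. The \emph{spherical growth rate} and the \emph{spherical conjugacy growth rate} of $(G_S,X_S)$ are $1/\RC(\sgs_S)$ and $1/\RC(\cgs_S)$, where $\RC$ denotes the radius of convergence.

\subsection{Counting necklaces}

A \emph{necklace} over $P$ is a nonempty finite sequence of elements of $P$, taken up to rotation. Its length is the sum of the lengths of its terms. The following count is classical (see~\cite[Chapter~I]{FS09}).

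\begin{lemma}\label{lem:neck}
If $P$ has growth series $f$ with $f(0)=0$, then the necklaces over $P$ have growth series $\neck(f)$.
\end{lemma}

\begin{proof}
For each factorization $n=kl$, the cyclic group of order $n$ has $\phi(k)$ elements of order $k$. The sequences in $P^n$ fixed by such an element are the $k$-fold repetitions of sequences in $P^l$, and they have growth series $f(z^k)^l$. By Burnside's lemma, the necklaces with $n$ terms have growth series $\frac1n\sum_{kl=n}\phi(k)f(z^k)^l$. Now sum over $n$.
\end{proof}

\section{Graph products: Reduced words and blocks}\label{sec:blocks}

\subsection{Reduced words}

A \emph{$w$-syllable}, or syllable with vertex $w$, is a nontrivial element of $G_w$, and a \emph{word} is a finite sequence of syllables. Two syllables are \emph{independent} if their vertices are adjacent, and \emph{dependent} otherwise; in particular, syllables with the same vertex are dependent. A \emph{shuffle} interchanges two consecutive independent syllables. A word is \emph{reduced} if no sequence of shuffles makes two syllables with the same vertex consecutive. Equivalently, between any two syllables with the same vertex there is a syllable dependent on them.

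\begin{theorem}[{Green \cite[Theorem~3.9]{G90}}]\label{thm:green}
Every element of $G_V$ is represented by a reduced word, which is unique up to shuffles.
\end{theorem}

Let $\ell(g)$ be the number of syllables in a reduced word for $g$, and let $\supp(g)$ be the set of their vertices. The \emph{weight} of a word is the sum of the lengths of its syllables in their vertex groups. In a word that is not reduced we can shuffle two syllables together and merge or cancel them, which lowers the number of syllables without raising the weight. Hence a word for $g$ has at least $\ell(g)$ syllables, with equality exactly when it is reduced, and the reduced words for $g$ have the least possible weight, namely $\len{g}$.

For $S\subseteq V$, killing the vertex groups outside $S$ defines a retraction $G_V\to G_S$. We identify $G_S$ with the subgroup $\{g:\supp(g)\subseteq S\}$, on which the lengths over $X_S$ and $X_V$ agree.

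\subsection{Cutting an element into blocks}

From now on we fix a vertex $v\in V$. For syllables $s,t$ of a reduced word (that is, for occurrences of syllables), write $s\preceq t$ if there is a chain $s=s_0,s_1,\dots,s_j=t$, with $j\ge0$, that runs from left to right in the word and whose successive terms are dependent. Shuffles preserve this partial order.

The $v$-syllables of the word form a chain $c_1\prec\dots\prec c_n$. The \emph{level} of a syllable $s$ is the number of indices $i$ with $c_i\preceq s$. The product, from left to right, of the syllables of a given level is unchanged by shuffles. By Theorem~\ref{thm:green} it therefore depends only on the group element.

\begin{definition}
A \emph{block} is an element of $G_V$ whose reduced words contain exactly one $v$-syllable $c$, and satisfy $c\preceq s$ for every syllable $s$. A \emph{bead} is a block with at least two syllables.
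\end{definition}

Thus a block begins with its $v$-syllable, and each later syllable is dependent on an earlier one. The blocks that are not beads are the nontrivial elements of $G_v$.

\begin{lemma}\label{lem:cut}
Every $g\in G_V$ has a unique expression
\begin{equation}\label{eq:cut}
g=a\,p_1\cdots p_n\qquad(n\ge0)
\end{equation}
in which $a\in G_{V\setminus\{v\}}$, the $p_i$ are blocks, and $p_1,\dots,p_{n-1}$ are beads. Concatenating reduced words for these factors gives a reduced word for $g$, in which $a$ makes up level $0$ and $p_i$ makes up level $i$. In particular, $\len{g}=\len{a}+\sum_i\len{p_i}$.
\end{lemma}

\begin{proof}
Take a reduced word for $g$. Levels do not decrease along chains, so a syllable is independent of any later syllable of smaller level. We may therefore sort the word by level using shuffles. Level $0$ then spells an element $a\in G_{V\setminus\{v\}}$, and level $i\ge1$ spells a block $p_i$ beginning with $c_i$. For $i<n$ this block is a bead, since $c_i$ and $c_{i+1}$ cannot be consecutive.

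Conversely, take any expression~\eqref{eq:cut} and concatenate reduced words for its factors. Suppose that a syllable $t$ has the same vertex as an earlier syllable $s$, and is independent of everything between them. Then $s$ and $t$ lie in different factors, so $t$ lies in some $p_i$ and is independent of all earlier syllables of $p_i$. Hence $t$ is the $v$-syllable of $p_i$, and so $i\ge2$ and $s$ is the $v$-syllable of $p_{i-1}$. But the second syllable of the bead $p_{i-1}$ lies between $s$ and $t$ and is dependent on them, a contradiction. Thus the word is reduced. Each syllable of $p_i$ is $\succeq c_i$ and stands to the left of all later $v$-syllables, so it has level $i$; the syllables of $a$ have level $0$. The factors are therefore determined by $g$.
\end{proof}

We call $\beta(g)=(p_1,\dots,p_n)$ the \emph{block sequence} of $g$. An \emph{edit} of a sequence is the insertion, deletion or replacement of one term.

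\begin{lemma}\label{lem:edit}
If $s$ is a syllable and $h$ is $sg$ or $gs$, then $\beta(g)$ and $\beta(h)$ differ by at most one edit.
\end{lemma}

\begin{proof}
Write $s$ at the appropriate end of a reduced word for $g$. Either the result is reduced, or a syllable with the same vertex can be shuffled next to $s$ and then merged or cancelled with it. So, after exchanging $g$ and $h$ if necessary, a reduced word for $h$ is obtained from one for $g$ by deleting its first or last syllable $t$, or by replacing $t$ with another syllable having the same vertex.

An end syllable is never interior to a chain, so the order among the other syllables does not change. Unless a $v$-syllable is deleted, their levels do not change either, and only the factor of~\eqref{eq:cut} containing $t$ is affected. If a $v$-syllable is deleted from the right end, it was the whole of $p_n$, and $\beta(h)=(p_1,\dots,p_{n-1})$. If it is deleted from the left end, all positive levels drop by one, and $\beta(h)=(p_2,\dots,p_n)$.
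\end{proof}

\begin{lemma}\label{lem:beads}
For $v\in W\subseteq V$, the beads lying in $G_W$ have growth series
\[
f_W=\left(\frac{\sgs_{W\setminus\{v\}}}{\sgs_{\Lk(v)\cap W}}-1\right)(\sgs_{\{v\}}-1).
\]
\end{lemma}

\begin{proof}
Consider the elements of $G_W$ that have exactly one $v$-syllable, this syllable being minimal for $\preceq$. They are the products $cx$ with $c\in G_v\setminus\{1\}$ and $x\in G_{W\setminus\{v\}}$. By Lemma~\ref{lem:cut} they are also the products $ap$ with $a\in G_{\Lk(v)\cap W}$ and $p$ a block in $G_W$. In both descriptions the factors are unique and their lengths add. Hence
\[
(\sgs_{\{v\}}-1)\,\sgs_{W\setminus\{v\}}=\sgs_{\Lk(v)\cap W}\,(f_W+\sgs_{\{v\}}-1).\qedhere
\]
\end{proof}

\section{Conjugacy growth of a graph product}\label{sec:conj}

\subsection{Shortest representatives of conjugacy classes}

For a sequence or necklace $\nu$ of blocks, let $\supp(\nu)$ be the union of the supports of its terms, and put $T(\nu)=\Lk(\supp(\nu))$. The subgroup $G_{T(\nu)}$ commutes with every term of $\nu$. Since $\Gamma$ has no loops, the retraction onto $G_{T(\nu)}$ kills every term of $\nu$.

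Call an element of $G_V$ \emph{standard} if it is of one of the following types:
\begin{itemize}
\item[(I)] $a$, where $a\in G_{V\setminus\{v\}}$;
\item[(II)] $ac$, where $a\in G_{\Lk(v)}$ and $c\in G_v\setminus\{1\}$;
\item[(III)] $ap_1\cdots p_n$, where $n\ge1$, all the $p_i$ are beads, and $a\in G_{T(p_1,\dots,p_n)}$.
\end{itemize}

\begin{proposition}\label{prop:classes}
\leavevmode
\begin{itemize}
\item[(1)] Every conjugacy class of $G_V$ has a shortest element that is standard.
\item[(2)] Two standard elements $g,g'$ are conjugate if and only if they have the same type and, with primes marking the factors of $g'$:
\begin{itemize}
\item[\rm(I)] $a$ and $a'$ are conjugate in $G_{V\setminus\{v\}}$;
\item[\rm(II)] $a$ and $a'$ are conjugate in $G_{\Lk(v)}$, and $c$ and $c'$ are conjugate in $G_v$;
\item[\rm(III)] $\beta(g)$ and $\beta(g')$ define the same necklace $\nu$, and $a$ and $a'$ are conjugate in $G_{T(\nu)}$.
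\end{itemize}
\end{itemize}
\end{proposition}

\begin{proof}
(1) Choose $g=ap_1\cdots p_n$ in the class, written as in~\eqref{eq:cut}, so that
\[
(\len{g},\ \ell(g),\ \ell(a))
\]
is lexicographically least. A cyclic permutation of a reduced word for $g$ represents a conjugate of $g$, and has the same weight and number of syllables. By minimality it is reduced, and this conjugate has the same first two coordinates as $g$.

If $n=0$ then $g$ has type (I), so let $n\ge1$. In the reduced word $p_1\cdots p_na$, all syllables of the $p_i$ have positive level. A syllable of $a$ dependent on one of them would have positive level too, leaving fewer than $\ell(a)$ syllables at level $0$, contrary to minimality. Hence $a\in G_{T(p_1,\dots,p_n)}\subseteq G_{\Lk(v)}$. If $p_n$ is a bead, then $g$ has type (III). Otherwise $p_n\in G_v$. In that case $n=1$, since for $n\ge2$ the cyclic permutation $p_nap_1\cdots p_{n-1}$ would not be reduced, and so $g$ has type (II).

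(2) The conditions are sufficient, because $G_{\Lk(v)}$ commutes with $G_v$ and $G_{T(\nu)}$ commutes with the terms of $\nu$. Conversely, let $g'=xgx^{-1}$, and put $r=\ell(x)$ and $k=2r+2$. Since $g'^k=xg^kx^{-1}$, Lemma~\ref{lem:edit} shows that
\begin{equation}\label{eq:edits}
\beta(g^k)\text{ can be turned into }\beta(g'^k)\text{ by at most }2r\text{ edits.}
\end{equation}

Suppose that one of the two elements, say $g$, has type (III). Then $g^k=a^k(p_1\cdots p_n)^k$, so by the uniqueness in Lemma~\ref{lem:cut}, $\beta(g^k)$ consists of $k$ copies of $\beta(g)$. A power of an element of type (I) or (II) has at most one block, whereas $g'^k$ has at least $kn-2r\ge2$ blocks by~\eqref{eq:edits}. So $g'$ also has type (III), and $\beta(g'^k)$ consists of $k$ copies of $\beta(g')$. Now~\eqref{eq:edits} gives $k|n-n'|\le2r$, whence $n=n'$.

Each edit disturbs at most one of the $k>2r$ copies of $\beta(g)$. Some copy therefore survives as $n$ consecutive terms of $\beta(g'^k)$, and any $n$ consecutive terms of that sequence form a rotation of $\beta(g')$. Thus $\beta(g)$ and $\beta(g')$ define the same necklace $\nu$. The retraction onto $G_{T(\nu)}$ sends $g$ to $a$ and $g'$ to $a'$, so $a$ and $a'$ are conjugate in $G_{T(\nu)}$.

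If neither element has type (III), the retraction onto $G_v$ shows that they have the same type, and the stated conditions follow by retracting onto $G_{V\setminus\{v\}}$, or onto $G_{\Lk(v)}$ and $G_v$.
\end{proof}

\begin{corollary}\label{cor:sum}
With $\nu$ running over all necklaces of beads,
\begin{equation}\label{eq:sum}
\cgs_V=\cgs_{V\setminus\{v\}}+\cgs_{\Lk(v)}(\cgs_{\{v\}}-1)+\sum_\nu z^{|\nu|}\,\cgs_{T(\nu)}.
\end{equation}
\end{corollary}

\begin{proof}
By Proposition~\ref{prop:classes} each class has exactly one type, and the classes of type (III) correspond bijectively to pairs consisting of a necklace $\nu$ and a conjugacy class $C$ of $G_{T(\nu)}$. The standard elements of such a class have lengths $|\nu|+\len{a}$ with $a\in C$. By part (1), the length of the class is thus $|\nu|$ plus the length of $C$. This gives the last term, and types (I) and (II) give the first two terms in the same way.
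\end{proof}

\subsection{Equality of the growth rates}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
The coefficients of $\cgs_V$ are at most those of $\sgs_V$, so it suffices to show that $\sgs_V(t)<\infty$ whenever $0<t<\RC(\cgs_V)$. We use induction on $|V|$, the case $V=\emptyset$ being trivial. Fix $v\in V$. All series below have nonnegative coefficients, so we may evaluate them at $t$ with values in $[0,\infty]$.

By~\eqref{eq:sum} and Lemma~\ref{lem:neck}, the series $\cgs_V$ dominates each of $\cgs_{V\setminus\{v\}}$, $\cgs_{\{v\}}-1$ and $\neck(f_V)$ coefficientwise. So $\sgs_{V\setminus\{v\}}(t)$ is finite by induction, and $\sgs_{\{v\}}(t)$ is finite by hypothesis. The terms of $\neck(f_V)$ with $k=1$ give $\sum_{l\ge1}f_V(t)^l/l<\infty$, and hence $f_V(t)<1$.

By Lemma~\ref{lem:cut}, each element of $G_V$ is uniquely the product of an element of $G_{V\setminus\{v\}}$, a possibly empty sequence of beads, and an element of $G_v$, with lengths adding. Therefore
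\[
\sgs_V(t)=\sgs_{V\setminus\{v\}}(t)\,\sgs_{\{v\}}(t)\sum_{l\ge0}f_V(t)^l<\infty.\qedhere
\]
\end{proof}

\subsection{The recursive formula}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
By inclusion-exclusion, $\cgs_T=\sum_{S\subseteq T}\cgs^{\mathcal M}_S$ for every $T\subseteq V$. For a necklace of beads $\nu$ we have $T(\nu)\subseteq\Lk(v)$, and, since adjacency is symmetric, $S\subseteq T(\nu)$ if and only if $\supp(\nu)\subseteq\Lk(S)$. Exchanging the order of summation and applying Lemma~\ref{lem:neck} to the beads in $G_{\Lk(S)}$, we obtain
\[
\sum_\nu z^{|\nu|}\,\cgs_{T(\nu)}
=\sum_{S\subseteq\Lk(v)}\cgs^{\mathcal M}_S\sum_{\supp(\nu)\subseteq\Lk(S)}z^{|\nu|}
=\sum_{S\subseteq\Lk(v)}\cgs^{\mathcal M}_S\,\neck(f_{\Lk(S)}).
\]
The formula now follows from~\eqref{eq:sum} and Lemma~\ref{lem:beads}. If $V=\{v\}\cup\Lk(v)$, there are no beads and $V\setminus\{v\}=\Lk(v)$, so~\eqref{eq:sum} reads $\cgs_V=\cgs_{\Lk(v)}\cgs_{\{v\}}$.
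\end{proof}

We close by listing the beads for the group treated at the end of~\cite{CHM1}.

\begin{example}
Let $\Gamma$ be the path with successive vertices $v_1,v_2,v_3,v_4$, let $G_{v_i}=\langle a_i\rangle$ have order $2$, and take $v=v_1$. The blocks are the elements $a_1u$ and $a_1a_3u$, where $u$ is a possibly empty alternating word $a_4a_2a_4\cdots$. All of them except $a_1$ are beads, so $f_V=2z^2/(1-z)$. The element $a_2\cdot a_1a_4$, for instance, is not standard, but its cyclic permutation $a_1a_4a_2$ is a single bead.

We have $T(\nu)=\{v_2\}$ if every bead of $\nu$ is $a_1a_3$, and $T(\nu)=\emptyset$ otherwise. Hence~\eqref{eq:sum} gives
\[
\cgs_V=\cgs_{\{v_2,v_3,v_4\}}+(1+z)z+\neck\left(\frac{2z^2}{1-z}\right)+\frac{z^3}{1-z^2},
\]
in agreement with the computation in~\cite{CHM1}.
\end{example}

\end{document}
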